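\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\card}{\mathrm{card}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Absolutely nonmeasurable sets in arbitrary uncountable groups,
after~Vitali~and~Kharazishvili}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been known since the 1970s that no nonzero $\sigma$-finite left
invariant measure on an uncountable group $G$ is defined on all subsets
of $G.$  For solvable $G,$ A.\,B.\,Kharazishvili found a single subset
which is nonmeasurable for {\em every} nonzero $\sigma$-finite left
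quasi-invariant measure, and he asked whether each uncountable group has
such an ``absolutely nonmeasurable'' subset.
That question is answered here in the affirmative.  In fact, $G$ can be
partitioned into $\card(G)$ sets, each of which has full outer measure
for all these measures at once; and every countably infinite subgroup
of $G$ has an absolutely nonmeasurable set of coset representatives.

The method is then extended to actions that are not free.  One
consequence is that a group of affine or projective transformations of
a finite-dimensional space admits an absolutely nonmeasurable set if and
only if it has no countable orbit.

Kharazishvili also showed that an uncountable solvable group can be
partitioned into three negligible sets.  Solvability turns out to be
unnecessary there as well.
\end{abstract}

\section{Definitions, and a summary.}\label{S.defs}

We work in ZFC, and count finite sets as countable.  The letter $G$
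will denote a group acting on the left on a nonempty set $E;$ if no $E$
is named, $G$ acts on itself by left translation.
A {\em measure} is always a nonzero, $\sigma$-finite, countably additive
measure on some $\sigma$-algebra of subsets of $E.$  It is
{\em quasi-invariant} if $G$ preserves both its domain and its class of
null sets.  Points are not assumed measurable.

Very little about measures will be needed, so it is convenient to
isolate what is.

\begin{definition}\label{D.pair}
An {\em admissible pair} $(\Sigma,\N)$ consists of a $G$-invariant
$\sigma$-algebra $\Sigma$ on $E$ and a proper $G$-invariant
$\sigma$-ideal $\N$ of $\Sigma,$ such that every pairwise disjoint
family in $\Sigma\setminus\N$ is countable.  The members of
$\Sigma\setminus\N$ are called {\em positive}.

A subset of $E$ is {\em absolutely nonmeasurable} if it belongs to
$\Sigma$ for no admissible pair $(\Sigma,\N).$  It is
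{\em absolutely thick} if it meets every positive set of every
admissible pair.
\end{definition}

The measurable sets and the null sets of a quasi-invariant measure form
an admissible pair.  The customary definition of absolute
nonmeasurability \cite{Kh04} refers to these pairs only, so the sets we
construct will satisfy it too.  Another admissible pair is given by the
sets with the Baire property and the meager sets, when $G$ acts by
homeomorphisms on a Polish space.

Our two notions are related as follows.
\begin{equation}\label{x.bern}
\parbox{.85\textwidth}{If $Z$ and $E\setminus Z$ are both absolutely
thick, then $Z\cap P\notin\Sigma$ for every admissible pair
$(\Sigma,\N)$ and every positive $P.$  In particular, $Z$ is absolutely
nonmeasurable.}
\end{equation}
Indeed, if $Z\cap P$ lay in $\Sigma,$ then one of $Z\cap P$ and
$P\setminus Z$ would be positive.

The question on uncountable groups is settled in \S\ref{S.free}, where
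we treat all free actions.  In \S\ref{S.nonfree} freeness is replaced by
a much weaker condition, and in \S\ref{S.chains} we find that for many
actions that condition is necessary as well as sufficient.
Consequences for negligible sets are drawn in \S\ref{S.negl}.

Two standard facts will be used repeatedly.

\begin{lemma}\label{L.ccc}
Let $(\Sigma,\N)$ be an admissible pair.\\
\textup{(i)} Every family of sets in $\Sigma$ has a countable subfamily
whose union contains each member of the family modulo $\N.$\\
\textup{(ii)} If $I\subseteq\omega_1$ is uncountable and the sets
$B_\xi$ $(\xi\in I)$ are positive, then for some $\beta<\omega_1,$ the
set of points lying in $B_\xi$ for infinitely many $\xi\in I\cap\beta$
is positive.
\end{lemma}
\begin{proof}
If (i) failed, we could choose members $A_\xi$ $(\xi<\omega_1)$ of the
family so that all the sets $A_\xi\setminus\bigcup_{\eta<\xi}A_\eta$
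were positive.  But these sets are pairwise disjoint.

For (ii), use (i) to choose, for each $\alpha<\omega_1,$ a countable
$J_\alpha\subseteq I\setminus\alpha$ such that
$C_\alpha=\bigcup_{\xi\in J_\alpha}B_\xi$ contains modulo $\N$ every
$B_\xi$ with $\xi\in I\setminus\alpha.$  The $C_\alpha$ are positive,
and decrease modulo $\N.$  By (i) applied to their complements, they are
constant modulo $\N$ from some $\alpha_0$ on.  Choose
$\alpha_0<\alpha_1<\cdots$ with $J_{\alpha_n}\subseteq\alpha_{n+1},$ and
put $\beta=\sup_n\alpha_n.$  Then $\bigcap_n C_{\alpha_n}$ is positive.
Since the $J_{\alpha_n}$ are pairwise disjoint, it is contained in the
set described in (ii), which belongs to $\Sigma$ because $\beta$ is
countable.
\end{proof}

\section{Free actions.}\label{S.free}

Erd\H{o}s and Mauldin \cite{EM}, and independently Kharazishvili (see
\cite{Kh04}), proved that each invariant measure on an uncountable group
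leaves some set unmeasured.  Solecki \cite{Sol} showed that, given such
a measure, one can find inside any set of positive measure a subset
which stays nonmeasurable under all invariant extensions.  In these
results the set depends on the measure.  Kharazishvili removed that
dependence for uncountable solvable groups, using the structure theory
of abelian groups, and raised the problem of doing so for all
uncountable groups; see \cite{Kh04}, and the survey \cite{Kh13} for the
surrounding circle of questions.  One can pass from a subgroup or a
homomorphic image of $G$ to $G$ itself, but this gives nothing for,
say, Shelah's uncountable simple group whose proper subgroups are all
countable \cite{Sh}.

Let us recall why a Vitali set is not Lebesgue measurable.  It cannot be
null, since countably many of its translates cover the line; and it
cannot have positive measure, since its rational translates are
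disjoint.  The second half of this argument breaks down for
quasi-invariant measures, under which a positive set may well have
infinitely many disjoint translates.  One needs {\em uncountably} many
translates which overlap very little.  (This way of forcing a set to be
small is familiar from Sierpi\'nski's sets with finite sections, and is
much used in \cite{Kh04}.)  Our plan is to ask for less than finite
overlap: each point will be responsible only for a countable initial
segment of an $\omega_1$-sequence of translates, the length of that
segment varying with the point.  Requirements of that sort can be met in
any group.

Call a transfinite sequence $(t_\nu)$ in $G$ {\em progressive over} a
subgroup $H$ if no $t_\nu$ lies in the subgroup generated by $H$ and the
earlier terms.  When $H$ is trivial we just say {\em progressive}.

\begin{lemma}\label{L.sidon}
Let $T$ be the set of terms of a progressive sequence, and let
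$z\in G\setminus\{1\}.$  Then each of the equations $t^{-1}t'=z$ and
$t'\,t^{-1}=z$ has at most two solutions $(t,t')\in T\times T.$
\end{lemma}
\begin{proof}
In a solution $(t_\mu,t_\nu)$ we have $\mu\neq\nu,$ and $\max(\mu,\nu)$
is the least $\rho$ such that
$z\in\langle t_\sigma\mid\sigma\leq\rho\rangle.$  So $z$ determines the
later of the two terms.  Once we know which position that term
occupies, the equation determines the other.
\end{proof}

The next lemma is a case of a theorem of Komj\'ath.  Its proof is short
enough to include.

\begin{lemma}[{\rm\cite{Kom}}]\label{L.disj}
Let $(R_j)_{j\in J}$ be a family of countable sets such that
$R_j\cap R_{j'}$ has at most two elements whenever $j\neq j'.$  Then
there are pairwise disjoint sets $R'_j\subseteq R_j$ with each
$R_j\setminus R'_j$ finite.
\end{lemma}
\begin{proof}
We use induction on $\card(J).$  If $J$ is countable, list it in order
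type $\leq\omega,$ and delete from each set the finitely many points it
shares with earlier ones.

Suppose $J$ is uncountable.  Call $J'\subseteq J$ closed if it contains
every $j$ such that $R_j$ has at least three points in
$\bigcup_{j'\in J'}R_{j'}.$  Any three points lie in at most one $R_j,$
so the least closed set containing a given $J'$ has cardinality
$\leq\card(J')+\aleph_0.$  Also, the union of a chain of closed sets is
closed.  Hence $J$ is the union of a continuous increasing chain of
closed sets $J_\alpha$ of cardinality $<\card(J),$ with
$J_0=\emptyset.$  Apply the inductive hypothesis to each
$J_{\alpha+1}\setminus J_\alpha.$  Then, for $j$ in that set, delete in
addition the at most two points of $R_j$ that lie in
$\bigcup_{j'\in J_\alpha}R_{j'}.$
\end{proof}

We can now prove

\begin{theorem}\label{T.free}
Let an uncountable group $G$ act freely on $E.$\\
\textup{(i)} There is a partition of $E$ into $\card(G)$ absolutely
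thick sets.\\
\textup{(ii)} For every countably infinite subgroup $H$ of $G,$ there is
an absolutely nonmeasurable set containing exactly one point of each
$H$-orbit.
\end{theorem}
\begin{proof}
Let $\kappa=\card(G),$ and fix a countably infinite subgroup $H.$  Since
$H$ and fewer than $\kappa$ further elements cannot generate $G,$ there
is a sequence of length $\kappa$ which is progressive over $H.$  Label
its terms, bijectively but otherwise arbitrarily, as $t_{i,\xi}$
$(i<\kappa,\ \xi<\omega_1).$  Put
\[
K_i=\langle t_{i,\xi}\mid\xi<\omega_1\rangle,\qquad
K_{i,\alpha}=\langle t_{i,\xi}\mid\xi<\alpha\rangle\quad
(\alpha<\omega_1).
\]
Thus $K_i$ is uncountable, and is the union of the countable groups
$K_{i,\alpha}.$  Choose a set $D_i$ of representatives for the
$K_i$-orbits in $E.$  For $x\in E,$ let $h_i(x)$ be the least $\alpha$
such that $x\in K_{i,\alpha}D_i,$ and define the countable set
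\[
R_{i,x}\ =\ \{t_{i,\xi}\,x\mid\xi<h_i(x)\}.
\]
The point of this definition is that, for each fixed $i,$
\begin{equation}\label{x.thick}
\parbox{.85\textwidth}{every positive set, of any admissible pair, has
infinite intersection with $R_{i,x}$ for some $x\in E.$}
\end{equation}

To see this, let $P$ be positive.  Applying Lemma~\ref{L.ccc}(ii) to the
sets $t_{i,\xi}^{-1}P,$ we get $\beta<\omega_1$ such that
\[
L\ =\ \{x\in E\mid t_{i,\xi}\,x\in P
\mbox{ for infinitely many }\xi<\beta\}
\]
is positive.  Now $K_{i,\beta}$ has uncountably many left cosets
$kK_{i,\beta}$ in $K_i,$ and because the action is free, the
corresponding sets $kK_{i,\beta}D_i$ are pairwise disjoint.  Hence
$K_{i,\beta}D_i$ contains no positive set, and we can take
$x\in L\setminus K_{i,\beta}D_i.$  Then $h_i(x)>\beta,$ so
$P\cap R_{i,x}$ is infinite, which proves~\eqref{x.thick}.

Consider next the family consisting of all the sets $R_{i,x}$ together
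with all the $H$-orbits.  We claim that Lemma~\ref{L.disj} applies to
it.  If $i\neq i',$ then $R_{i,x}$ and $R_{i',x}$ are disjoint, by
freeness.  If $x\neq y$ and $R_{i,x}$ meets $R_{i',y},$ then $x=zy$ for
a unique $z\neq1,$ and a common point $tx=t'y$ gives a solution of
$t^{-1}t'=z;$ so there are at most two common points, by
Lemma~\ref{L.sidon}.  An $H$-orbit contains at most one point of
$R_{i,x},$ since $t'\,t^{-1}\notin H$ for distinct terms $t,t'$ of our
sequence.  Finally, distinct $H$-orbits are disjoint.

So we may shrink each member of our family by a finite set, getting
pairwise disjoint sets $R'_{i,x}$ and $(Hx)'.$  The sets
$Z_i=\bigcup_{x\in E}R'_{i,x}$ $(i<\kappa)$ are then pairwise disjoint,
and by~\eqref{x.thick} they are absolutely thick.  Adjoining all unused
points to $Z_0$ gives~(i).

For (ii), note that each $(Hx)'$ is nonempty, since $Hx$ is infinite.
Let $X$ consist of one point from each of these sets.  Then $X$ misses
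$Z_1,$ so it is not positive for any admissible pair $(\Sigma,\N).$
Nor can it lie in $\N,$ since $HX=E.$  Hence $X\notin\Sigma.$
\end{proof}

For $E=G,$ the number of parts in (i) is obviously the largest possible.
Taking one of those parts and using~\eqref{x.bern}, we obtain the answer
to Kharazishvili's question, in a form which also makes the set in
Solecki's result independent of the measure.

\begin{corollary}\label{C.groups}
Every uncountable group $G$ has a subset $Z$ which is nonmeasurable for
every nonzero $\sigma$-finite left quasi-invariant measure $\mu$ on $G.$
Moreover, $Z$ can be chosen so that for every such $\mu$ and every
measurable $P$ with $\mu(P)>0,$ the set $Z\cap P$ is not
$\mu$-measurable.\qed
\end{corollary}

\section{Actions with nontrivial stabilizers.}\label{S.nonfree}

If $G$ has a countable orbit, then counting measure on that orbit is an
invariant measure defined on all subsets of $E.$  One might hope that
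this is the only obstruction to the existence of absolutely
nonmeasurable sets.  It is not.

For let $G$ be a vector space over the field of two elements with basis
$(e_\xi)_{\xi<\omega_1},$ let $G_\alpha$ be the span of the $e_\xi$ with
$\xi<\alpha,$ and let $E$ be the disjoint union of the $G$-sets
$G/G_\alpha$ $(\alpha<\omega_1).$  All orbits are uncountable, but each
element of $G$ acts trivially on all but countably many of them.  Given
$X\subseteq E,$ we may assume, replacing $X$ by its complement if
necessary, that $E\setminus X$ meets uncountably many orbits.  The sets
covered by $X$ together with countably many orbits then form a proper
invariant $\sigma$-ideal.  Giving these sets measure $0$ and their
complements measure $1,$ we get an invariant measure for which $X$ is
measurable.

So we should ask that the orbits be uncountable in some uniform way.
The following condition will do.
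\begin{equation}\label{x.unif}
\parbox{.85\textwidth}{For every countable $\Gamma\subseteq G$ there is
a finite $F\subseteq G$ such that for all $x\in E,$ one has
$Fx\not\subseteq\Gamma x.$}
\end{equation}
(For a free action of an uncountable group, any single element outside
$\Gamma$ serves as $F.)$  There is a new difficulty here: the set of
points $x$ which a given member of $F$ moves out of $\Gamma x$ need not
be measurable.  We shall get around it by controlling all members of $F$
at once, which is possible because $F$ is finite.

\begin{theorem}\label{T.unif}
If the action of $G$ on $E$ satisfies~\eqref{x.unif}, then $E$ can be
partitioned into $\aleph_1$ absolutely thick sets.  In particular, $E$
has an absolutely nonmeasurable subset.
\end{theorem}
\begin{proof}
Define countable subgroups $K_\alpha$ and finite sets $F_\alpha$
$(\alpha<\omega_1)$ recursively.  Let $K_0=\{1\},$ let $F_\alpha$ be
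given by~\eqref{x.unif} for $\Gamma=K_\alpha,$ let
$K_{\alpha+1}=\langle K_\alpha\cup F_\alpha\rangle,$ and take unions at
limit ordinals.  Put $K=\bigcup_\alpha K_\alpha.$  For each $x\in E$ and
$\xi<\omega_1,$ choose
\[
p_\xi(x)\ \in\ F_\xi\,x\setminus K_\xi\,x.
\]

For points $y,z$ in the same $K$-orbit, let $d(y,z)$ be the least
$\alpha$ with $K_\alpha y=K_\alpha z.$  Then
$d(y,w)\leq\max(d(y,z),d(z,w)),$ and hence, as for any ultrametric,
equality holds when $d(y,z)\neq d(z,w).$  By the choice of $p_\xi(x),$
\begin{equation}\label{x.dist}
d(\gamma x,\ \gamma\,p_\xi(x))\ =\ \xi+1\qquad(\gamma\in K_\xi).
\end{equation}
Choose a set $D$ of representatives for the $K$-orbits, and let $h(x)$
be the least $\alpha$ such that $x\in K_\alpha D.$  By a {\em layer} we
shall mean the set of points in one $K$-orbit at which $h$ takes one
given value.  Layers are countable, and if $\alpha<h(x),$ then
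$K_\alpha x$ lies in the layer of $x.$

Partition $\omega_1$ into uncountable sets $I_i$ $(i<\omega_1).$  For
$i<\omega_1,$ $x\in E$ and $\gamma\in K,$ let
\[
R_{i,x,\gamma}\ =\ \{\gamma\,p_\xi(x)\mid
\xi\in I_i,\ \ \gamma\in K_\xi,\ \ \xi+1<h(x)\}.
\]
This set lies in the layer of $x.$  It is empty unless
$\gamma\in K_{h(x)}$ and $I_i$ contains an ordinal $<h(x).$  So only
countably many triples $(i,x,\gamma)$ give nonempty subsets of any one
layer.

If $i\neq i',$ then $R_{i,x,\gamma}$ and $R_{i',x',\gamma'}$ have at
most two common points.  For at a common point
$\gamma\,p_\xi(x)=\gamma'p_\eta(x')$ we have $\xi\neq\eta,$
so~\eqref{x.dist} gives $\max(\xi,\eta)+1=d(\gamma x,\gamma'x').$  This
prescribes the value of either $\xi$ or $\eta,$ and each alternative
allows at most one point.

Now in each layer, list the relevant triples in order type
$\leq\omega.$  Put a point of that layer into $Z_i$ if the first listed
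set containing it has first subscript $i,$ and into $Z_0$ if no listed
set contains it.  This defines a partition $(Z_i)_{i<\omega_1}$ of $E,$
and by the preceding paragraph,
\begin{equation}\label{x.almost}
R_{i,x,\gamma}\setminus Z_i\ \mbox{ is finite, for all }i,\ x,\ \gamma.
\end{equation}

Fix an admissible pair $(\Sigma,\N).$  Before proving that each $Z_i$
meets each positive set, we make two observations about an arbitrary
positive set $P.$  First, Lemma~\ref{L.ccc}(i), applied to the
$K$-translates of $P,$ shows that for all sufficiently large
$\alpha<\omega_1$ the positive set $K_\alpha P$ is $K$-invariant modulo
$\N.$  For such $\alpha,$
\begin{equation}\label{x.stay}
\{x\in K_\alpha P\mid F_\xi\,x\subseteq K_\alpha P\}\
\mbox{ is positive, for every }\xi<\omega_1.
\end{equation}
Second, $h$ is unbounded on $P.$  Otherwise we could take $\alpha$
in~\eqref{x.stay} so large that $K_\alpha P\subseteq K_\alpha D.$  The
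case $\xi=\alpha$ would then give $x\in K_\alpha D$ with
$F_\alpha x\subseteq K_\alpha D\cap Kx=K_\alpha x,$ contrary to the
choice of $F_\alpha.$

Now let $P$ be positive, let $i<\omega_1,$ and fix $\alpha$
satisfying~\eqref{x.stay}.  For finite $\Phi\subseteq K_\alpha,$ put
\[
B_{\xi,\Phi}\ =\ \{x\in E\mid F_\xi\,x\subseteq\Phi^{-1}P\}
\ =\ \bigcap_{t\in F_\xi}\ \bigcup_{\gamma\in\Phi}(\gamma t)^{-1}P
\ \in\ \Sigma.
\]
For each $\xi,$ these countably many sets cover the set
in~\eqref{x.stay}, so one of them is positive.  Hence there is a single
$\Phi$ such that $B_{\xi,\Phi}$ is positive for uncountably many
$\xi\in I_i\setminus\alpha.$  By Lemma~\ref{L.ccc}(ii), there are
$\beta<\omega_1$ and a positive set $L,$ each point of which lies in
$B_{\xi,\Phi}$ for infinitely many $\xi\in I_i$ with
$\alpha\leq\xi<\beta.$  By our second observation, applied to $L,$ we
may choose $x\in L$ with $h(x)>\beta.$

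For each of the infinitely many $\xi$ just mentioned, some
$\gamma\in\Phi$ satisfies $\gamma\,p_\xi(x)\in P.$  As $\Phi$ is finite,
one $\gamma$ does so for infinitely many of them.  The resulting points
$\gamma\,p_\xi(x)$ belong to $R_{i,x,\gamma},$ since
$\gamma\in K_\alpha\subseteq K_\xi$ and $\xi+1\leq\beta<h(x);$ and they
are distinct by~\eqref{x.dist}.  So $P\cap R_{i,x,\gamma}$ is infinite,
and~\eqref{x.almost} shows that $P$ meets $Z_i.$

The last assertion of the theorem follows from~\eqref{x.bern}.
\end{proof}

The example at the start of this section would still be excluded if we
allowed $F$ to be countably infinite in~\eqref{x.unif}, but the above
proof would no longer work.  This suggests

\begin{question}\label{Q.ctbl}
Does Theorem~\ref{T.unif} remain true if ``finite $F$'' is weakened to
``countable $F$'' in~\eqref{x.unif}?
\end{question}

\section{Chains of stabilizers, and groups of affine
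transformations.}\label{S.chains}

The example of the preceding section has a very long chain of
stabilizers.  We shall now see that when such chains are short,
uncountability of the orbits is automatically uniform.

For $Y\subseteq E,$ let $G_Y$ be the group of elements fixing every
point of $Y.$  Subgroups of this form, including $G_\emptyset=G,$ will
be called {\em stabilizers}; they are closed under intersection.  For
$S\subseteq G,$ let $\Fix(S)$ be the set of points fixed by every member
of $S,$ and call this a {\em fixed set}.  Consider the condition
\begin{equation}\label{x.chain}
\parbox{.85\textwidth}{There is an integer $n$ such that every chain of
stabilizers has at most $n$ members.}
\end{equation}
A fixed set $V$ satisfies $V=\Fix(G_V),$ so~\eqref{x.chain} gives the
same bound for chains of fixed sets.

B.\,H.\,Neumann \cite{Neu} proved that a group is never covered by
finitely many cosets of subgroups of infinite index.  The analog with
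``countably many'' and ``uncountable index'' is false in general, but we
have

\begin{lemma}\label{L.cover}
Assume~\eqref{x.chain}.  Then no stabilizer $L$ is the union of
countably many left cosets of stabilizers that are subgroups of
uncountable index in $L.$
\end{lemma}
\begin{proof}
Suppose $L$ is a minimal counterexample.  Call a stabilizer
{\em connected} if no smaller stabilizer has countable index in it.  By
\eqref{x.chain}, every stabilizer contains a connected one of countable
index.  So, splitting each coset in our covering of $L$ into countably
many, we may assume that all the subgroups involved are connected.  Let
$M$ be maximal among these subgroups.

Since $M$ has uncountable index in $L,$ some coset $gM\subseteq L$ does
not occur in the covering.  It is therefore covered by the cosets which
belong to subgroups $M'\neq M.$  For each such $M',$ maximality of $M$
shows that $M\cap M'$ is a proper subgroup of $M,$ so it has uncountable
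index in $M$ by connectedness.  A coset of $M'$ meets $gM,$ if at all,
in a coset of $M\cap M'.$  Translating by $g^{-1},$ we find that $M$ is
a counterexample smaller than $L.$
\end{proof}

\begin{theorem}\label{T.chain}
For an action satisfying~\eqref{x.chain}, the following are
equivalent.\\
\textup{(a)} Every orbit is uncountable.\\
\textup{(b)} Condition~\eqref{x.unif} holds.\\
\textup{(c)} $E$ can be partitioned into $\aleph_1$ absolutely thick
sets.\\
\textup{(d)} Some subset of $E$ is nonmeasurable for every
quasi-invariant measure.\\
\textup{(e)} No invariant measure is defined on all subsets of $E.$
\end{theorem}
\begin{proof}
Theorem~\ref{T.unif} gives (b)$\Rightarrow$(c),
and~\eqref{x.bern} gives (c)$\Rightarrow$(d).  The implication
(d)$\Rightarrow$(e) is trivial, while (e)$\Rightarrow$(a) was noted at
the start of \S\ref{S.nonfree}.

Assume (a), and let $\Gamma\subseteq G$ be countable.  We construct
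countable families $\V_j$ of nonempty fixed sets, and elements
$g_j\in G,$ beginning with $\V_0=\{E\}.$  Given $\V_j,$ choose a point
$x_V$ in each $V\in\V_j.$  By (a), each $G_{\{x_V\}}$ has uncountable
index in $G.$  So by Lemma~\ref{L.cover}, there is an element $g_j$
outside all the sets $\Gamma\,G_{\{x_V\}};$ that is,
$g_j\,x_V\notin\Gamma x_V$ for all $V\in\V_j.$  Let $\V_{j+1}$ consist
of the nonempty sets of the form
\[
V\cap\Fix(\{\gamma^{-1}g_j\})\qquad(V\in\V_j,\ \gamma\in\Gamma).
\]
The set displayed omits $x_V,$ so it is a proper subset of $V.$

With $n$ as in~\eqref{x.chain}, let $F=\{g_0,\dots,g_{n-1}\}.$  Suppose
$Fx\subseteq\Gamma x$ for some $x,$ say $g_jx=\gamma_jx.$  Put $V_0=E$
and $V_{j+1}=V_j\cap\Fix(\{\gamma_j^{-1}g_j\}).$  Inductively,
$x\in V_j\in\V_j,$ and so
$V_0\supsetneq V_1\supsetneq\dots\supsetneq V_n.$  This chain of $n+1$
fixed sets contradicts~\eqref{x.chain}, proving~(b).
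\end{proof}

\begin{corollary}\label{C.affine}
Let $G$ be any group of affine or projective transformations of a
finite-dimensional affine or projective space over a field, and let $E$
be a nonempty $G$-invariant subset of that space.  Then $E$ has an
absolutely nonmeasurable subset if and only if it contains no countable
orbit.

In particular, this holds for every group of isometries of a Euclidean
space, a sphere, or a real hyperbolic space.
\end{corollary}
\begin{proof}
An affine space is an invariant subset of its projective completion, so
it suffices to treat projective $m$-space.  For $Y\subseteq E,$ the
$(m+1)\times(m+1)$ matrices which carry into itself each line
representing a point of $Y$ form a vector space $A_Y,$ and $G_Y$
consists of the members of $G$ represented by matrices in $A_Y.$  A
chain of distinct stabilizers $L$ thus gives a chain of distinct
subspaces $A_{\Fix(L)}.$  Hence~\eqref{x.chain} holds with
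$n=(m+1)^2+1,$ and we may apply Theorem~\ref{T.chain}
and~\eqref{x.bern}.  Isometries of Euclidean spaces and spheres are
affine, and those of hyperbolic space are projective in the Klein model.
\end{proof}

It is natural to wonder whether compactness can take the place of our
chain condition.

\begin{question}\label{Q.cpct}
If a group of homeomorphisms of a compact metric space has no countable
orbit, must that space have an absolutely nonmeasurable subset?
\end{question}

\section{Negligible sets.}\label{S.negl}

We return to an uncountable group $G$ acting on itself.  Following
Kharazishvili, call $X\subseteq G$ {\em negligible} if it is measurable
for at least one invariant measure, and is null for every
quasi-invariant measure for which it is measurable.  He proved in
\cite{Kh15} that an uncountable solvable group can be partitioned into
three negligible sets.

A set which misses an absolutely thick set satisfies the second half of
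this definition.  The first half holds if $G$ is not covered by
countably many left translates of $X,$ for then those translates
generate a proper invariant $\sigma$-ideal, which yields a two-valued
invariant measure as in \S\ref{S.nonfree}.  To arrange this we use a
familiar device, sorting the elements of a group by the stage at which
they enter a chain of subgroups.

\begin{lemma}\label{L.W}
Every uncountable group $G$ has a partition into sets $W_0,W_1,W_2$ such
that for each $i,$ no countable family of left translates of
$G\setminus W_i$ covers $G.$
\end{lemma}
\begin{proof}
Take a continuous strictly increasing chain
$(K_\alpha)_{\alpha<\omega_1}$ of countable subgroups, with union $K,$
and a set $C$ of representatives for the left cosets of $K.$  Each
element of $G$ is uniquely $ck$ with $c\in C,$ $k\in K.$  Partition
$\omega_1$ into uncountable sets $I_0,I_1,I_2.$  Put $ck$ in $W_i$ if
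$k\in K_{\alpha+1}\setminus K_\alpha$ with $\alpha\in I_i,$ and in $W_0$
if $k\in K_0.$

Given $i$ and a countable $\Gamma\subseteq G,$ write
$\gamma^{-1}=c_\gamma k_\gamma$ for $\gamma\in\Gamma.$  Choose
$\alpha\in I_i$ such that $K_\alpha$ contains every $k_\gamma,$ and take
$x\in K_{\alpha+1}\setminus K_\alpha.$  Then
$\gamma^{-1}x=c_\gamma(k_\gamma x)\in W_i$ for all $\gamma\in\Gamma,$ so
$x\notin\Gamma\,(G\setminus W_i).$
\end{proof}

\begin{theorem}[{\rm cf.~\cite{Kh15}}]\label{T.negl}
Let $G$ be an uncountable group.\\
\textup{(i)} $G$ can be partitioned into three negligible sets, but not
into two.\\
\textup{(ii)} $G$ has two disjoint negligible subsets whose union is
absolutely nonmeasurable.
\end{theorem}
\begin{proof}
By Theorem~\ref{T.free}, we can partition $G$ into absolutely thick sets
$Z_0,Z_1,Z_2.$  Let $W_0,W_1,W_2$ be as in Lemma~\ref{L.W}.  By the
remarks preceding that lemma, any set which misses some $Z_i$ and some
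$W_j$ is negligible.

Each $x\in G$ lies in $Z_i\cup W_i$ for at most two values of $i.$  Put
$x$ into $X_i$ for the least $i\in\{0,1,2\}$ with
$x\notin Z_i\cup W_i.$  Then $X_0,X_1,X_2$ are negligible and partition
$G.$  Two sets cannot suffice, since the complement of a negligible set
has positive measure for some invariant measure.

For (ii), take $Z_0\cap W_0$ and $Z_0\setminus W_0.$  Both miss $Z_1;$
the first misses $W_1$ and the second $W_0.$  Their union $Z_0$ is
absolutely nonmeasurable by~\eqref{x.bern}.
\end{proof}

There is also a stronger notion of smallness \cite{Kh04}.  A set is
{\em absolutely negligible} if every invariant, respectively
quasi-invariant, measure has an extension of the same kind for which
that set is null.  Lemma~\ref{L.sidon} shows that in any uncountable
group, even such sets can have a large product.

\begin{proposition}\label{P.prod}
Every uncountable group $G$ can be written $G=AB$ with $A$ and $B$
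absolutely negligible.
\end{proposition}
\begin{proof}
List the elements of $G$ as $g_\alpha$ $(\alpha<\card(G)).$  Choose
$a_\alpha$ outside the subgroup generated by the $g_\beta$ with
$\beta\leq\alpha$ and the $a_\beta$ with $\beta<\alpha,$ and put
$b_\alpha=a_\alpha^{-1}g_\alpha.$  Both $(a_\alpha)$ and $(b_\alpha)$
are progressive, and their sets of terms $A,B$ satisfy $AB=G.$  We treat
$A;$ the argument for $B$ is the same.

By Lemma~\ref{L.sidon}, $A\cap gA$ is finite for $g\neq1.$  So if
$\Gamma$ is a countable subgroup, the sets $g\Gamma A,$ for distinct
cosets $g\Gamma,$ have countable pairwise intersections.  A countable
set is never positive, since it has uncountably many pairwise disjoint
translates.  A positive subset of $\Gamma A$ would therefore have
uncountably many translates with pairwise intersections in $\N,$
contradicting Lemma~\ref{L.ccc}(i).

Thus, for any quasi-invariant measure $\mu,$ every member $S$ of the
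$\sigma$-ideal generated by the left translates of $A$ has inner measure
zero.  By Marczewski's classical construction (see \cite{Kh04}), the
formula $\mu'(Y\bigtriangleup S)=\mu(Y),$ for $Y$ measurable and $S$ in
that ideal, then defines a measure extending $\mu.$  It is
quasi-invariant, it is invariant if $\mu$ is, and $\mu'(A)=0.$
\end{proof}

\end{document}
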